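\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IA}{\mathbf{A}}
\newcommand{\IP}{\mathbf{P}}
\newcommand{\IQ}{\mathbf{Q}}
\newcommand{\IR}{\mathbf{R}}
\newcommand{\IZ}{\mathbf{Z}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\khat}{\widehat{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mumin}{\mu_{\min}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\ssm}{\smallsetminus}

\begin{document}
\title{The Optimal Exponent in Wirsing's Theorem on a Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve of genus $g$ over a number field. By theorems of Wirsing and Vojta, points of degree at most $d$ approximate a finite set of targets on $C$ with exponent at most $2d$. We replace $2d$ by the largest number of targets on two divisors that are linearly equivalent to the Galois orbit of the approximating point. For general targets this determines the optimal exponent on every curve and in every degree. It equals $2d-g$ if $d>g$ and if there are at least that many targets. For arbitrary targets, the optimal exponent is at most $3/2$ times the lower bound that comes from maps to the projective line. We also show that it can exceed this lower bound.
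\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth, projective, geometrically irreducible curve of genus $g$ over a number field $k$, and let $d\ge 1$. Wirsing \cite{Wirsing} extended Roth's Theorem to approximation by algebraic numbers of degree at most $d$, with the exponent $2d$ in place of $2$. Vojta's inequality for arithmetic discriminants \cite{Vojta92} and an estimate of Song and Tucker \cite{SongTucker} give the same exponent on $C$, for several target points and several places at once. On the projective line, $2d$ is optimal as soon as there are $2d$ targets. This paper is concerned with the optimal exponent on a curve of any genus.

Let $D=\{P_1,\ldots,P_q\}\subset C(k)$ be a set of $q\ge1$ points, which we call the targets. Let $h\ge 1$ be an absolute logarithmic height attached to the divisor $P_1$. Any other divisor of degree one would do as well. For each place $v$ of $k$ we fix a local height $\lambda_{P_j,v}$, normalized so that the sum over all places is a height attached to $P_j$. If $S$ is a finite set of places of $k$ and $P\in C(\kbar)\ssm D$, then the proximity of $P$ to $D$ is
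\begin{equation*}
m_S(D,P)=\frac{1}{[k(P):k]}\sum_{j=1}^q\ \sum_{v\in S}\ \sum_{\sigma:k(P)\to\kbar_v}\lambda_{P_j,v}(\sigma P),
\end{equation*}
where $\sigma$ runs over the $k$-embeddings. The \emph{optimal exponent} $\kappa_d(D)$ is the infimum of all $\kappa\ge0$ with the following property. After replacing $k$ by any finite extension, and for any $S$, we have
\begin{equation*}
m_S(D,P)\le \kappa\, h(P)+O(1)\quad\text{for all $P\in C(\kbar)\ssm D$ with $[k(P):k]\le d$.}
\end{equation*}
The bound $\kappa_d(D)\le q$ is trivial, and the results quoted above say that $\kappa_d(D)\le 2d$.

Rational functions provide a lower bound. Let $N_d(D)$ be the largest number of targets in $\varphi^{-1}(\{0,\infty\})$ as $\varphi:C_{\kbar}\to\IP^1$ runs over the non-constant morphisms of degree at most $d$. We set $N_d(D)=0$ if there is no such morphism. The points $P$ for which $\varphi(P)$ is an $S$-unit show that $\kappa_d(D)\ge N_d(D)$.

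One is led to ask whether equality holds. Its qualitative counterpart is a theorem of Levin \cite{Levin16}, due to Corvaja and Zannier \cite{CZ} for $d=2$. It states that $C\ssm D$ has infinitely many $S$-integral points of degree at most $d$, for suitable $k$ and $S$, if and only if $N_d(D)=q$. Levin \cite{Levin14} also studied the role of the maps $\varphi$ in Wirsing's inequality on $\IP^1$. To our recollection he has announced in lectures a version of the equality for $d\le3$, and has asked about larger $d$. We know of no printed source for this and do not use it.

We prove the equality for general targets. For $e\ge1$ let $C^{(e)}$ be the $e$-th symmetric power of $C$. Let $\cF_e\subset C^{(e)}\times C^{(e)}$ be the locally closed set of all pairs $(\varphi^*0,\varphi^*\infty)$ with $\deg\varphi=e$. We let $M_d(C)$ be the largest among the dimensions of $\cF_1,\ldots,\cF_d$, or $0$ if these sets are all empty.

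\begin{theorem}
\label{thm:general}
Let $d,q\ge1$. There is a dense Zariski open subset $U\subset C^q_{\kbar}$ such that
\begin{equation*}
\kappa_d(D)=N_d(D)=\min\{q,M_d(C)\}
\end{equation*}
for all $(P_1,\ldots,P_q)\in U(\kbar)$, where $k$ is enlarged to make the $P_j$ rational. If $d>g$, then $M_d(C)=2d-g$.
\end{theorem}

This follows from an inequality that needs no hypothesis on the targets. For $P\in C(\kbar)$ let $E_P$ be the sum of the conjugates of $P$ over $k$. For an effective divisor $E$ we write $|E|$ for its complete linear system over $\kbar$ and set
\begin{equation*}
N(E)=\max\big\{\#\big(D\cap \operatorname{Supp}(E'+E'')\big);\ E',E''\in|E|\big\}.
\end{equation*}

\begin{theorem}
\label{thm:main}
Let $D$ and $S$ be arbitrary and let $\epsilon>0$. Then
\begin{equation*}
m_S(D,P)\le \big(N(E_P)+\epsilon\big)h(P)+O(1)
\end{equation*}
for all $P\in C(\kbar)\ssm D$ with $[k(P):k]\le d$. Moreover,
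\begin{equation*}
N_d(D)\le\kappa_d(D)\le\tfrac32N_d(D).
\end{equation*}
\end{theorem}

We have $N(E_P)\le 2d$, so the theorem contains the earlier bound. As in Roth's Theorem, the implied constant is not effective. If $C$ carries no linear system of degree at most $d$ and dimension at least $2$, then $N(E_P)\le N_d(D)$, and we obtain $\kappa_d(D)=N_d(D)$ for every $D$.

On a single linear system the targets define hyperplanes. There one can apply Schmidt's Subspace Theorem and Nochka's weights \cite{Nochka}, as was done by Ru and Wong \cite{RuWong}. The difficulty is that the class of $E_P$ in the Jacobian may vary, and its height may be comparable to that of $P$. The hyperplanes then move too quickly for the theorems on moving targets of Vojta \cite{Vojta96} and of Ru and Vojta \cite{RuVojta}, whose coefficients must have negligible height.

We use instead that the classes lie in a finitely generated group. We follow the approach of Faltings and W\"ustholz \cite{FW} to the Subspace Theorem. But the coefficients of our auxiliary polynomial are sections of the line bundle that Vojta \cite{Vojta91} and Faltings \cite{Faltings} introduced in their work on the conjectures of Mordell and Lang. From \cite{Vojta96,RuVojta} we borrow the idea of working over a field of sequences of negligible height.

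The equality in Theorem \ref{thm:general} does not extend to all targets.

\begin{proposition}
\label{prop:example}
Let $d\ge5$. There are a smooth plane curve $C$ of degree $d$ over $\IQ$ and a set $D\subset C(\IQ)$ of six points with $N_d(D)=4$ and $\kappa_d(D)\ge 9/2$.
\end{proposition}

So the factor $3/2$ in Theorem \ref{thm:main} cannot be lowered below $9/8$. We do not determine $\kappa_d(D)$ for all special $D$. Is it always a rational number, and is it always reached within a single linear system?

In Section \ref{sec:slopes} we turn a bound for $N(E)$ into a lower bound for the slopes of a filtered vector space. Section \ref{sec:small} introduces the field of small heights and proves a zero estimate over it. The product formula is applied in Section \ref{sec:vojta}. In Section \ref{sec:moving} we deduce an upper bound for the slopes. The two bounds are compared in Section \ref{sec:curves}, where both theorems are proved. The appendix contains the example of Proposition \ref{prop:example}.

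\section{Slopes of Filtered Spaces}
\label{sec:slopes}

In this section $S$ is a finite set and all vector spaces are finite dimensional over a field of characteristic $0$. A \emph{filtered space} is a vector space $V$ with one decreasing, exhaustive, and separated filtration $(V_v^t)_t$ for each $v\in S$, whose jumps are rational numbers. Its degree is
\begin{equation*}
\deg V=\sum_{v\in S}\sum_t t\dim \operatorname{gr}^t_vV,
\end{equation*}
and its slope is $\mu(V)=\deg V/\dim V$ if $V\ne0$. Quotients and tensor products carry the induced filtrations. We write $\mumin(V)$ for the least slope of a non-zero quotient of $V$.

\begin{theorem}[Faltings--W\"ustholz]
\label{thm:FW}
If $V$ and $V'$ are non-zero filtered spaces, then $\mumin(V\otimes V')\ge\mumin(V)+\mumin(V')$.
\end{theorem}
\begin{proof}
By Theorem 4.1 of \cite{FW}, a tensor product of semistable filtered spaces is semistable. We apply this to the graded pieces of the two Harder--Narasimhan filtrations.
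\end{proof}

Our filtrations arise as follows. Suppose that $y_1,\ldots,y_p$ span $V\neq0$ and that $w_{vj}\ge0$ are rational numbers for $v\in S$ and $1\le j\le p$. Then we let
\begin{equation}
\label{eq:filtration}
V_v^t\quad\text{be the span of all $y_j$ with $w_{vj}\ge t$.}
\end{equation}

The proof of the next lemma uses a variant of Nochka's weights. The choice of the subspace $T$ is modeled on Vojta's account \cite{Vojta07} of these weights; see also the work of Heier and Levin \cite{HeierLevin}.

\begin{lemma}
\label{lem:nochka}
Let $q\le p$ and suppose $w_{vj}=0$ for $j>q$. Call $I\subset\{1,\ldots,q\}$ \emph{thin} if the $y_j$ with $j\in I$ do not span $V$. Let $c>0$ and assume the following.
\begin{enumerate}
\item[(i)] If $I$ and $I'$ are thin, then $\#(I\cup I')\le c$.
\item[(ii)] The set $\{j;\ w_{vj}>0\}$ is thin for each $v\in S$.
\item[(iii)] We have $\sum_{v}w_{vj}\le1$ for each $j$.
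\end{enumerate}
If $w=\sum_{v,j}w_{vj}$ exceeds $c$, then $\mumin(V)\ge w/c$.
\end{lemma}
\begin{proof}
Let $W$ be a quotient of $V$ of dimension $n\ge1$. For $I\subset\{1,\ldots,q\}$ let $\rk I$ be the rank of the images in $W$ of the $y_j$ with $j\in I$. For a subspace $U\subset W$ let $I_U$ be the set of $j\le q$ such that the image of $y_j$ lies in $U$. This set is thin if $U\ne W$. We choose a subspace $T\ne W$ for which
\begin{equation*}
\tau=\frac{c-\#I_T}{n-\dim T}
\end{equation*}
is minimal. Then $\tau\ge0$ by (i), and $\tau\le c/n$ by comparison with the zero subspace. Moreover,
\begin{equation}
\label{eq:support}
\#I_U-\tau\dim U\le c-\tau n\quad\text{for all $U\ne W$, with equality for $U=T$.}
\end{equation}

We now define weights $\omega_j\in[0,1]$ for $j\le q$ and write $\omega(I)=\sum_{j\in I}\omega_j$. If $j\notin I_T$ we set $\omega_j=1$. On $I_T$ we choose the weights so that $\omega(I_T)$ is maximal subject to $\omega(I)\le\tau\rk I$ for all $I\subset I_T$. The rank is submodular. So the sets $I\subset I_T$ with $\omega(I)=\tau\rk I$ are closed under unions, and there is a largest one, say $I_0$. By maximality, $I_0$ contains every $j$ with $\omega_j<1$. We apply (\ref{eq:support}) to the subspace spanned by $I_0$ and find
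\begin{equation}
\label{eq:loss}
\sum_{j=1}^q(1-\omega_j)=\#I_0-\tau\rk I_0\le c-\tau n.
\end{equation}

Let $I$ be thin and let $U\subset W$ be the subspace it spans. We claim that
\begin{equation*}
\#(I\ssm I_T)\le\tau\big(\dim(U+T)-\dim T\big).
\end{equation*}
If $U+T\ne W$ this follows from (\ref{eq:support}). Otherwise the right-hand side is $c-\#I_T$ and we use (i). We also have $\omega(I\cap I_T)\le\tau\dim(U\cap T)$. Adding the two inequalities gives $\omega(I)\le\tau\rk I$.

For $t>0$ the set $I_v(t)=\{j;\ w_{vj}\ge t\}$ is thin by (ii), and $\deg W=\sum_v\int_0^\infty\rk I_v(t)\,dt$. So (iii) and (\ref{eq:loss}) yield
\begin{equation*}
w\le\sum_{j=1}^q(1-\omega_j)+\sum_{v}\int_0^\infty\omega(I_v(t))\,dt\le c+\tau n(\mu(W)-1).
\end{equation*}
As $w>c$ we must have $\mu(W)>1$. Now $\tau n\le c$ implies $w\le c\,\mu(W)$.
\end{proof}

\section{A Field of Small Heights}
\label{sec:small}

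We normalize the absolute values of $k$ so that the product formula holds and so that $\sum_v\log\max_l|z_l|_v$ is the absolute height $h(z)$ of a non-zero vector $z$. The height of a polynomial is that of its coefficient vector, and the height of a number $f$ is that of $(1,f)$. We set $\iota_v=[k_v:\IR]/[k:\IQ]$ if $v$ is infinite and $\iota_v=0$ otherwise.

We first state two known results.

\begin{theorem}[Siegel's Lemma]
\label{thm:siegel}
Let $\cV\subset k^R$ be a non-zero subspace such that $\cV\otimes\kbar$ is the common kernel of a set of linear forms over $\kbar$ of height at most $\eta$. Then $\cV$ contains a non-zero vector of height at most $(R/\dim\cV)(\eta+\log R)+c(k)$.
\end{theorem}
\begin{proof}
The height of $\cV$ equals that of its orthogonal complement, so it is at most $R(\eta+\log R)$. The claim now follows from the theorem of Bombieri and Vaaler \cite{BV}.
\end{proof}

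Let $d_1,\ldots,d_m$ be positive integers. Consider a power series in $m$ blocks of variables. Its \emph{index} is the least value of $\sum_i|\nu_i|/d_i$ over all exponents $\nu=(\nu_1,\ldots,\nu_m)$ that have a non-zero coefficient. The index of a function at a point is that of its Taylor series.

\begin{theorem}[Faltings's Product Theorem]
\label{thm:product}
Let $m\ge2$, $e\ge1$, and $\sigma>0$. There is a constant $c$ with the following property. Suppose $d_i\ge cd_{i+1}$ for $1\le i<m$. Let $G\neq0$ be a polynomial over $k$ in $m$ blocks of $e$ variables, of degree at most $d_i$ in the $i$-th block. If $G$ has index at least $\sigma$ at $(t_1,\ldots,t_m)\in(k^e)^m$, then some $t_i$ is a zero of a polynomial $Q\ne0$ over $k$ with
\begin{equation*}
\deg Q\le c\quad\text{and}\quad d_ih(Q)\le c\,(d_1+h(G)).
\end{equation*}
\end{theorem}
\begin{proof}
See Section 3 of \cite{Faltings}, or the explicit version of Evertse \cite{Evertse}. These results place some $t_i$ on a proper subvariety of $\IP^e$ that has bounded degree, is defined over an extension of $k$ of bounded degree, and satisfies the height bound. We get $Q$ by specializing its Chow form and taking the norm to $k$.
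\end{proof}

From here to the end of Section \ref{sec:moving} we fix real numbers $H_n\ge1$ that tend to infinity, and a non-principal ultrafilter on the set of indices $n$. The phrase ``almost all $n$'' and all limits over $n$ refer to this ultrafilter. For a real sequence $r=(r_n)$ we write
\begin{equation*}
[r]=\lim r_n/H_n\in[-\infty,\infty].
\end{equation*}
Let $\khat$ be the ultrapower of $k$. We represent its elements, and the $\khat$-points of a variety over $k$, by sequences. The elements $f$ with $[h(f)]<\infty$ form a subfield of $\khat$, and so does
\begin{equation*}
F=\{f\in\khat;\ [h(f)]=0\}.
\end{equation*}
The height of a root of a monic polynomial is at most $\log 2$ plus the sum of the heights of the coefficients. Hence $F$ is algebraically closed in $\khat$.

Let $u=(u_l)_l$ be a finite tuple of non-zero elements of $\khat$ with $[h(u_l)]<\infty$. By the last remark, $F[u]$ is geometrically integral over $F$. Noether normalization gives $k$-linear combinations $t=(t_1,\ldots,t_e)$ of the $u_l$ that are algebraically independent over $F$ and such that $F[u]$ is finite over $F[t]$. Let $G_l\in F[T][U]$ be the monic minimal polynomial of $u_l$ over $F(t)$. Then $\partial_UG_l(t,u_l)\ne0$.

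We fix a finitely generated $k$-algebra $R\subset F$ that contains the coefficients of all $G_l$ and of a set of generators of the ideal of $u$ over $F$. We are free to adjoin finitely many further elements of $F$ to $R$. The ring $R[u]$ is finitely presented over $k$. So taking $n$-th terms defines a homomorphism $R[u]\to k$ for almost all $n$, and any given non-zero element has a non-zero image for almost all $n$. We restrict this homomorphism to $R$ and put
\begin{equation*}
Y_n=\operatorname{Spec}\big(R[u]\otimes_Rk\big).
\end{equation*}
The $u_l$ are now coordinate functions on $Y_n$, and every identity in $R[u]$ holds on $Y_n$. The $n$-th term of $u$ is a point $u_{(n)}\in Y_n(k)$. We write $t_{(n)}\in k^e$ for the value of $t$ there. Let $\eta_n\ge1$ be an upper bound for the heights of the $n$-th terms of the coefficients of the $G_l$, chosen with $[\eta]=0$.

\begin{lemma}
\label{lem:model}
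There is a constant $c$ such that the following hold for almost all $n$.
\begin{enumerate}
\item[(i)] The scheme $Y_n$ is geometrically integral of dimension $e$, and $t:Y_n\to\IA^e$ is finite of degree at most $c$. The point $u_{(n)}$ is smooth, with local parameters $\tau=t-t_{(n)}$.
\item[(ii)] The points of $Y_n(\kbar)$ whose coordinates have height at most $c\eta_n$ are Zariski dense.
\item[(iii)] There are $\rho_{n,v}\ge1$ with $\sum_v\log\rho_{n,v}\le cH_n$ and the following property. If $\gamma$ is a monomial in the coordinates and $\gamma_\nu$ is the coefficient of $\tau^\nu$ in its Taylor series at $u_{(n)}$, then
\begin{equation*}
|\gamma_\nu|_v\le|\gamma(u_{(n)})|_v\,\rho_{n,v}^{|\nu|}\,2^{\iota_v(e\deg\gamma+|\nu|)}\quad\text{for all places $v$.}
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
Geometric integrality and the dimension spread from the generic fiber to a dense open subset of $\operatorname{Spec}R$. The monic equations $G_l(t,u_l)=0$ show that $t$ is finite of bounded degree. As $\partial_UG_l$ does not vanish at $u_{(n)}$, the $dt_i$ span the cotangent space there. This proves (i).

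For (ii) we take the points at which $t_1,\ldots,t_e$ are roots of unity.

For (iii) we write $u_l=u_l(u_{(n)})(1+z)$. After division by its coefficient of $z$, the equation $G_l(t,u_l)=0$ takes the form
\begin{equation*}
z=\sum_{2|\nu|+j\ge2}b_{\nu,j}\,\tau^\nu z^j.
\end{equation*}
The $b_{\nu,j}$ are the $n$-th terms of finitely many elements of $F(u)$, so their heights are $O(H_n)$. Given $v$, let $b$ have the largest absolute value among $1$ and the $b_{\nu,j}$. In the variables $bz$ and $b^2\tau$ the equation has the same form, and its coefficients have absolute value at most $1$. We solve it recursively, using a majorant series if $v$ is infinite. The coefficient of $\tau^\nu$ in $z$ then has absolute value at most $(c_1^{\iota_v}|b|_v^2)^{|\nu|}$, where $c_1$ depends only on $e$ and $\deg G_l$. Let $\rho_{n,v}$ be the maximum of $c_1^{\iota_v}|b|_v^2$ over all $l$. The bound for $\gamma$ follows on multiplying $\deg\gamma$ such series, since $\nu$ is an ordered sum of $\deg\gamma$ exponents in at most $2^{e\deg\gamma+|\nu|}$ ways.
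\end{proof}

We will work with $m\ge2$ terms of our sequences at once. Let $0<\varepsilon\le1$ and let $\cN$ belong to the ultrafilter. An \emph{$(\varepsilon,\cN)$-configuration} consists of indices $n_1,\ldots,n_m\in\cN$, positive integers $a_1,\ldots,a_m,\ell$, and a real number $\Delta$ such that, with $d_i=\ell a_i^2$,
\begin{equation*}
H_{n_i}\le\varepsilon H_{n_{i+1}}\quad(i<m)\qquad\text{and}\qquad \Delta\le d_iH_{n_i}\le(1+\varepsilon)\Delta\quad(i\le m).
\end{equation*}
Configurations exist for all $\varepsilon$ and $\cN$. We may multiply $\ell$ and $\Delta$ by a common positive integer. Thus we can always arrange that $\ell$ is \emph{large}, by which we mean sufficiently large and divisible in terms of the $n_i$, the $a_i$, and all earlier choices.

A statement holds for \emph{fine} configurations if it holds for all $(\varepsilon,\cN)$-configurations with suitable $\varepsilon$ and $\cN$. These may depend on $u$, on $m$, and on any constants fixed beforehand. A quantity is $o(\Delta)$ if, for each $\sigma>0$, its absolute value is at most $\sigma\Delta$ for fine configurations. For example,
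\begin{equation}
\label{eq:scale}
d_i\,r_{n_i}=[r]\Delta+o(\Delta)\quad\text{if $[r]$ is finite.}
\end{equation}
In particular, $\Xi=\sum_id_i\eta_{n_i}$ is $o(\Delta)$. Given a configuration we set
\begin{equation*}
Y=Y_{n_1}\times\cdots\times Y_{n_m}\quad\text{and}\quad\mathbf u=(u_{(n_1)},\ldots,u_{(n_m)})\in Y(k).
\end{equation*}

\begin{lemma}[Zero estimate]
\label{lem:zero}
Fix $m\ge2$, $c\ge1$, and $\sigma>0$. The following holds for fine configurations. Let $\Phi$ be a polynomial over $k$ in the coordinates of $Y$, of degree at most $cd_i$ in the $i$-th block and of height at most $c\,\Xi$. If $\Phi$ does not vanish identically on $Y$, then its index at $\mathbf u$ is less than $\sigma$.
\end{lemma}
\begin{proof}
There is nothing to prove if $e=0$. Below, $c_1,c_2,c_3$ do not depend on the configuration.

Let $G\ne0$ be the norm of $\Phi$ along the finite map $Y\to(\IA^e)^m$. It is a polynomial, and it is divisible by $\Phi$ in $k[Y]$. So its index at $(t_{(n_1)},\ldots,t_{(n_m)})$ is at least that of $\Phi$ at $\mathbf u$. On a dense open set, $G(T)$ is the product of the values of $\Phi$ on the fiber above $T=(T_1,\ldots,T_m)$. The number of factors is bounded. The monic equations $G_l=0$ bound the coordinates in the $i$-th block of a point of this fiber by
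\begin{equation*}
c_1^{\iota_v}\,g_{i,v}\max\{1,|T_i|_v\}^{c_1},\quad\text{where $g_{i,v}\ge1$ and }\sum_v\log g_{i,v}\le c_1\eta_{n_i}.
\end{equation*}
Letting $T_i$ grow at an infinite place shows that $G$ has degree at most $c_2d_i$ in $T_i$, for an integer $c_2$. At every place the coefficients of $G$ are bounded by its supremum on the unit polydisc. So we may also assume $h(G)\le c_2\,\Xi$.

Suppose that $\Phi$ has index at least $\sigma$. For fine configurations, Theorem \ref{thm:product} applies to $G$ with the degrees $c_2d_i$ and with $\sigma/c_2$. So some $t_{(n_i)}$ is a zero of a polynomial $Q\ne0$ with
\begin{equation}
\label{eq:Q}
\deg Q\le c_3\quad\text{and}\quad \frac{h(Q)}{H_{n_i}}\le c_3\max_j\frac{\eta_{n_j}}{H_{n_j}},
\end{equation}
where we may take $c_3\ge1$.

For each $n$ let $Q_n\neq 0$ have least height among the polynomials over $k$ of degree at most $c_3$ that vanish at $t_{(n)}$. We scale $Q_n$ so that one coefficient is $1$. If $h(Q_n)/H_n$ had limit $0$, then the $Q_n$ would define a non-zero polynomial over $F$ that vanishes at $t$. So the limit is positive. As $[\eta]=0$, this contradicts (\ref{eq:Q}) for fine configurations.
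\end{proof}

\section{A Lower Bound of Vojta Type}
\label{sec:vojta}

Let $A$ be an abelian variety over $k$ and let $L$ be a symmetric, very ample line bundle on $A$. Let $x=(x_n)\in A(\khat)$. We choose a $k$-basis $X_0,\ldots,X_r$ of the sections of $L$, none of which vanishes at $x$. It defines a height $h$ on $A(\kbar)$. We assume that
\begin{equation*}
\beta=[h(x)]<\infty.
\end{equation*}
We put $\xi_l=(X_l/X_0)(x)$ and $F(x)=F(\xi_1,\ldots,\xi_r)$.

Let $u$ be a tuple as in Section \ref{sec:small} that contains $\xi_1,\ldots,\xi_r$. These coordinates define a morphism $Y_n\to A$. Let $B_n$ be the closure of its image. The dimension $b$ of $B_n$ is the same for almost all $n$. Given a configuration we set
\begin{equation*}
B=B_{n_1}\times\cdots\times B_{n_m}\quad\text{and}\quad\mathbf x=(x_{n_1},\ldots,x_{n_m})\in B(k).
\end{equation*}
We regard $k(B)$ as a subfield of $k(Y)$. If $\Gamma$ is a set of monomials in the coordinates of $Y$, then $\spn{\Gamma}$ denotes its $k$-span in $k[Y]$. We let $\Pi(\alpha)$ be the set of monomials in the coordinates $\xi$ alone that have degree at most $\alpha d_i$ in the $i$-th block for each $i$.

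We read indices modulo $m$ and write line bundles additively. Define $\psi_i^\pm:A^m\to A$ by $\psi_i^\pm(z)=a_iz_i\pm a_{i+1}z_{i+1}$, and set
\begin{equation*}
\Theta=\sum_{i=1}^ma_i^2\operatorname{pr}_i^*L\quad\text{and}\quad\Theta^\pm=\sum_{i=1}^m(\psi_i^\pm)^*L.
\end{equation*}
Then $\Theta$ is ample and $\Theta^\pm$ are nef. The Theorem of the Cube gives $\Theta^++\Theta^-\cong4\Theta$.

Let $K$ be a positive integer. For $J\in\{0,\ldots,r\}^m$ we have the section
\begin{equation*}
p_J=\prod_{i=1}^m\big((\psi_i^+)^*X_{J_i}\big)^{K\ell}
\end{equation*}
of $K\ell\,\Theta^+$. We fix $J_0$ with $p_{J_0}(\mathbf x)\ne0$ and put $f_J=p_J/p_{J_0}$. For a rational number $\delta>0$ and large $\ell$ we define the space of rational functions
\begin{equation*}
\cM(\delta)=\Big\{s\,p_{J_0}\Big/\prod_{i=1}^m(\operatorname{pr}_i^*X_0)^{(4K+\delta)d_i};\ \ s\in H^0\big(B,\ell(K\Theta^-+\delta\Theta)\big)\Big\}\subset k(B).
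\end{equation*}
Each $sp_J$ is a section of $\ell(4K+\delta)\Theta$. By Serre's Vanishing Theorem it is the restriction of a multihomogeneous polynomial if $\ell$ is large. So for all $J$ and all integers $\alpha\ge0$ we have
\begin{equation}
\label{eq:M}
f_J\,\cM(\delta)\subset\spn{\Pi(4K+\delta)}\quad\text{and}\quad\spn{\Pi(\alpha)}\,\cM(\delta)\subset\cM(\delta+\alpha).
\end{equation}

\begin{lemma}
\label{lem:dimension}
Let $0<\delta\le\delta'$ be rational. There is $c=c(b,m,\delta,\delta')$ such that the following hold for all $K\ge c$ and all configurations with $\ell$ large.
\begin{enumerate}
\item[(i)] We have $\dim\spn{\Pi(4K+\delta')}\le cK^b\dim\cM(\delta)$.
\item[(ii)] We have $\dim\cM(\delta')\le\big((\delta'/\delta)^b+2\big)\dim\cM(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the intersection numbers $I_s=\Theta^s\cdot(\Theta^-)^{bm-s}$ on $B$. Since $\Theta^-$ and $4\Theta-\Theta^-$ are nef, we have $0\le I_s\le4^{bm}I_{bm}$. We expand $I_b$ and keep a single term to get
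\begin{equation*}
I_b\ge(a_1^2\operatorname{pr}_1^*L)^b\cdot\prod_{i=1}^{m-1}\big((\psi_i^-)^*L\big)^b=\prod_{i=1}^ma_i^{2b}\deg B_{n_i}\ge\frac{I_{bm}}{(bm)!}.
\end{equation*}
The equality follows by projecting away the last factor of $B$ and using induction. Indeed, on a fiber of this projection $(\psi^-_{m-1})^*L$ is numerically equivalent to $a_m^2L$, and all other classes come from the base.

The bundle $K\Theta^-+\delta\Theta$ is ample, and its top self-intersection on $B$ is
\begin{equation*}
\operatorname{vol}(\delta)=\sum_s\binom{bm}{s}K^{bm-s}\delta^sI_s\ge \frac{K^{bm-b}\delta^b}{(bm)!}\,I_{bm}.
\end{equation*}
That of $(4K+\delta')\Theta$ is $(4K+\delta')^{bm}I_{bm}$. In $\operatorname{vol}(\delta')$ the terms with $s\le b$ add up to at most $(\delta'/\delta)^b\operatorname{vol}(\delta)$. The others add up to $O(K^{bm-b-1}I_{bm})$, with a constant that depends only on $b,m,\delta'$. This is at most $\operatorname{vol}(\delta)$ if $c$ is large enough. Both claims now follow from the asymptotic Riemann--Roch Theorem as $\ell\to\infty$.
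\end{proof}

It will be important that the factor in (ii) does not depend on $m$.

\begin{proposition}
\label{prop:vojta}
Fix $u$, $m\ge2$, $K\ge1$, $c\ge1$, and a finite set $S$ of places. Given a configuration, let $\Gamma_v$ be a set of monomials in the coordinates of $Y$ for each place $v$. We assume that $\Gamma_v$ is one and the same set $\Gamma_0$ for all $v\notin S$, and that all these monomials have degree at most $cd_i$ in the $i$-th block. Suppose that
\begin{equation*}
\cV=\big\{\Phi\in k(Y);\ f_J\Phi\in\spn{\Gamma_v}\text{ for all $J$ and $v$}\big\}
\end{equation*}
is non-zero and that $\dim\spn{\Gamma_v}\le c\dim\cV$ for all $v$. Then
\begin{equation*}
\sum_v\log\max_{\gamma\in\Gamma_v}|\gamma(\mathbf u)|_v\ge4Km\beta\Delta-o(\Delta),
\end{equation*}
uniformly in the sets $\Gamma_v$.
\end{proposition}
\begin{proof}
The constants $c_1,c_2,\ldots$ below do not depend on the configuration or on the $\Gamma_v$.

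By the Mordell--Weil Theorem, the N\'eron--Tate height makes $A(k)\otimes\IR$ a Euclidean space of finite dimension. So $x_n/\sqrt{H_n}$ has a limit, whose squared length is $\beta$. For fine configurations each $\sqrt{\ell/\Delta}\,a_ix_{n_i}$ is as close to this limit as we please. As $\ell\le\Xi=o(\Delta)$, we obtain
\begin{equation}
\label{eq:heightf}
\sum_v\log\max_J|f_J(\mathbf x)|_v=K\ell\sum_{i=1}^mh(\psi_i^+(\mathbf x))=4Km\beta\Delta+o(\Delta).
\end{equation}

We may shrink each $\Gamma_v$ to a basis of $\spn{\Gamma_v}$. An element $\Phi\in\cV$ then corresponds to a unique family of linear combinations $\Phi_{v,J}$ of $\Gamma_v$, for $v\in S\cup\{0\}$ and all $J$, such that
\begin{equation}
\label{eq:system}
\Phi_{v,J}=f_J\,\Phi_{0,J_0}\quad\text{on $Y$.}
\end{equation}
Here $\Phi=\Phi_{0,J_0}$. This linear system has at most $c_1\dim\cV$ unknowns, and also at most $\exp(c_1\Xi)$.

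It is enough to impose (\ref{eq:system}) on a Zariski dense subset of $Y(\kbar)$. We take the products of the points in Lemma \ref{lem:model}(ii) at which $p_{J_0}$ does not vanish. At such a point our monomials have height at most $c_2\,\Xi$. The same holds for the $f_J$, because the N\'eron--Tate height is a quadratic form. Theorem \ref{thm:siegel} now provides a non-zero solution whose coefficient vector $\mathbf c$ has height at most $c_3\,\Xi$. The corresponding function $\Phi$ is not zero.

Let $0<\sigma<1$. For fine configurations $\Phi$ has index less than $\sigma$ at $\mathbf u$, by Lemma \ref{lem:zero}. Let $\phi\in k^\times$ be a Taylor coefficient of $\Phi$ whose exponent $\nu$ realizes the index. The function $f_J$ is regular at $\mathbf u$. By the minimality of $\nu$, the coefficient of $f_J\Phi$ with exponent $\nu$ is $f_J(\mathbf x)\phi$. We compute it from $\Phi_{v,J}$, or from $\Phi_{0,J}$ if $v\notin S$. Lemma \ref{lem:model}(iii) gives
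\begin{equation*}
|\phi|_v\max_J|f_J(\mathbf x)|_v\le\exp(\iota_vc_4\Xi)\,|\mathbf c|_v\max_{\gamma\in\Gamma_v}|\gamma(\mathbf u)|_v\prod_{i=1}^m\rho_{n_i,v}^{|\nu_i|}
\end{equation*}
for every place $v$, where $|\mathbf c|_v$ is the maximum norm.

We take logarithms and sum over $v$. The number $\phi$ drops out by the product formula. The first two factors on the right contribute at most $(c_3+c_4)\Xi=o(\Delta)$. The last factor contributes at most $c_5\sum_i|\nu_i|H_{n_i}\le2c_5\sigma\Delta$, where $c_5$ depends only on $u$. Since $\sigma$ was arbitrary, the proposition follows from (\ref{eq:heightf}).
\end{proof}

\section{Linear Forms Moving on an Abelian Variety}
\label{sec:moving}

We keep $A$, $x$, and $\beta$ from the previous section, and we apply Proposition \ref{prop:vojta} twice. For rational functions with coefficients in $k$, the first application is Faltings's approximation theorem on abelian varieties \cite[Theorem 2]{Faltings}. We need it with coefficients in $F$.

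\begin{proposition}
\label{prop:faltings}
If $f\in F(x)^\times$ and $v$ is a place of $k$, then $[\log|f|_v]=0$.
\end{proposition}
\begin{proof}
Let $G$ be a polynomial over $F$ of degree at most $e_0$ with $G(\xi)\ne0$, and put
\begin{equation*}
\theta=\big[e_0\log\max\{1,|\xi_1|_v,\ldots,|\xi_r|_v\}-\log|G(\xi)|_v\big].
\end{equation*}
Then $0\le\theta<\infty$, since the coefficients of $G$ lie in $F$. We can write $f$ as a quotient of two such values with the same $e_0$. So it suffices to prove $\theta=0$.

Assume $\theta>0$. We take $u=(\xi_1,\ldots,\xi_r,G(\xi))$ and adjoin the coefficients of $G$ to $R$. We set $m=b+2$ and $S=\{v\}$, and we fix an integer $T$ with $T\theta>m\beta$. Let $K\ge Te_0$ and $\Gamma_0=\Pi(4K+1)$. We let $\Gamma_v$ consist of all monomials $G_i^{Td_i}\gamma$ with $1\le i\le m$. Here $G_i$ is the coordinate $G(\xi)$ of the $i$-th block, and $\gamma\in\Gamma_0$ has degree at most $(4K+1-Te_0)d_i$ in that block.

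The space $\spn{\Gamma_0}$ is a tensor product $W_1\otimes\cdots\otimes W_m$ with $W_i\subset k[Y_{n_i}]$, and
\begin{equation*}
\spn{\Gamma_0}/\spn{\Gamma_v}=\bigotimes_{i=1}^m W_i/W_i',
\end{equation*}
where $W_i'$ is $G_i^{Td_i}$ times the space of polynomials in $\xi$ of degree at most $(4K+1-Te_0)d_i$. As $\ell\to\infty$, the ratio $\dim W_i'/\dim W_i$ tends to $(1-Te_0/(4K+1))^b$. So for large $K$ and $\ell$, Lemma \ref{lem:dimension}(i) gives
\begin{equation*}
\dim\spn{\Gamma_0}/\spn{\Gamma_v}\le(c_1/K)^m\dim\spn{\Gamma_0}\le c_2K^{-2}\dim\cM(1),
\end{equation*}
with $c_1$ and $c_2$ independent of $K$ and of the configuration.

We fix $K$ so large that $(r+1)^mc_2K^{-2}\le1/2$. By (\ref{eq:M}), the space $\cV$ of Proposition \ref{prop:vojta} then contains a subspace of $\cM(1)$ of at least half the dimension. By Lemma \ref{lem:dimension}(i) that proposition applies. On the other hand, (\ref{eq:scale}) gives
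\begin{equation*}
\sum_{v'}\log\max_{\gamma\in\Gamma_{v'}}|\gamma(\mathbf u)|_{v'}\le\big((4K+1)m\beta-T\theta\big)\Delta+o(\Delta).
\end{equation*}
We conclude that $T\theta\le m\beta$, contrary to the choice of $T$.
\end{proof}

Now let $y_1=1,y_2,\ldots,y_p$ be non-zero elements of $\khat$ with $[h(y_j)]<\infty$. Let $S$ be a finite set of places and let $w_{vj}\ge0$ be rational numbers for $v\in S$. We set $w_{vj}=0$ for $v\notin S$. Let $V\subset\khat$ be the $F(x)$-vector space spanned by the $y_j$, filtered as in (\ref{eq:filtration}).

For $a\ge1$ let $V_a\subset\khat$ be the $F(x)$-span of the monomials of degree $a$ in $y$. We give the formal monomial $y^\alpha$ the weight $w_v(\alpha)=\sum_j\alpha_jw_{vj}$.

\begin{lemma}
\label{lem:groebner}
There are a finite tuple $z$ of elements of $F(x)^\times$ and an integer $c_1\ge1$ with the following property. For all $a\ge1$ and $v\in S\cup\{0\}$ there is a set $\cB_{v,a}$ of exponents of degree $a$ such that the $y^\alpha$ with $\alpha\in\cB_{v,a}$ form a basis of $V_a$, and such that the following hold.
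\begin{enumerate}
\item[(i)] The sum over $v\in S$ of the means of $w_v$ on $\cB_{v,a}$ is at least $a\,\mumin(V)$.
\item[(ii)] Let $v\in S$. The coordinates of any monomial of degree $a$ in $y$ with respect to the basis $\cB_{v,a}$ are polynomials in $z$ over $\IZ$ of degree at most $c_1a$.
\item[(iii)] Let $O\subset F(x)$ be a subring that contains $z$. Then $O[y]$ is a free $O$-module, with a basis that contains $1$ and all $y^\alpha$ with $\alpha\in\cB_{0,a}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in S$. We order monomials first by degree. Among monomials of equal degree we declare those of smaller weight $w_v$ to be larger, and we break ties lexicographically. We take a monic, homogeneous Gr\"obner basis of the ideal of homogeneous relations of $y$ over $F(x)$, and include its non-zero coefficients in $z$. Let $\cB_{v,a}$ be the set of standard exponents of degree $a$.

Reduction by the Gr\"obner basis does not lower the weight. So the span of the monomials of degree $a$ and weight at least $t$ is spanned by the standard ones among them. These spans form the filtration that $V_a$ inherits as a quotient of $V^{\otimes a}$. Hence the sum in (i) equals $\mu(V_a)$, and (i) follows from Theorem \ref{thm:FW}.

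There is an integral linear form on exponents that is strictly largest at the leading term of each element of the Gr\"obner basis \cite[Proposition 1.11]{Sturmfels}. Each reduction step lowers this form by at least $1$, and its values in degree $a$ lie in an interval of length $O(a)$. This proves (ii).

For $v=0$ we take a monic Gr\"obner basis of the ideal of all relations of $y_2,\ldots,y_p$ over $F(x)$, for an order that refines the degree. Again we include its non-zero coefficients in $z$. The standard monomials then form an $O$-basis of $O[y]$. Those of degree at most $a$ form a basis of $V_a$, and we homogenize them with $y_1=1$.
\end{proof}

We define the twisted height of $y$ to be the real sequence
\begin{equation*}
h_w(y)_n=\sum_v\log\max_j\big(|y_{j,n}|_v\exp(w_{vj}H_n)\big).
\end{equation*}

\begin{proposition}
\label{prop:slope}
We have $\mumin(V)\le[h_w(y)]$.
\end{proposition}
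\begin{proof}
We take $u=(\xi,z,y)$. We write the entries of $z$ as quotients of polynomials in $\xi$ over $F$ of degree at most $e_0$, with a common denominator $G(\xi)\ne0$. The coefficients of these polynomials are adjoined to $R$. So the $z$ are rational functions on $B_n$ for almost all $n$.

Let $\delta>0$ be rational. We put
\begin{equation*}
\delta'=\delta+c_1e_0,\qquad c_2=(\delta'/\delta)^b+2,\qquad\text{and}\qquad w_0=\max_{v,j}w_{vj}.
\end{equation*}
We first fix $m\ge2$ with
\begin{equation}
\label{eq:choosem}
\#S\cdot c_2\cdot\frac{w_0^2}{\delta^2m}\le\frac12,
\end{equation}
and then we fix $K$ as in Lemma \ref{lem:dimension}. Consider a fine configuration with $\ell$ large.

For $v\in S\cup\{0\}$ let $\cB_v=\cB_{v,d_1}\times\cdots\times\cB_{v,d_m}$. These sets have the same cardinality. An element $\alpha=(\alpha_1,\ldots,\alpha_m)$ of $\cB_v$ defines a monomial $y^\alpha$ on $Y$. We apply Lemma \ref{lem:groebner}(iii) to $O=R[\xi,z]$. Freeness is preserved by base change and by tensor products. So the $y^\alpha$ with $\alpha\in\cB_0$ are linearly independent over $k(B)$. The functions
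\begin{equation}
\label{eq:Phi}
\Phi=\sum_{\alpha\in\cB_0}s_\alpha y^\alpha\quad\text{with}\quad s_\alpha\in\cM(\delta)
\end{equation}
therefore form a $k$-vector space of dimension $\#\cB_0\cdot\dim\cM(\delta)$.

Let $v\in S$. The identities of Lemma \ref{lem:groebner}(ii) hold in $R[u]$, and hence on each factor of $Y$. We substitute them into (\ref{eq:Phi}) and obtain
\begin{equation*}
\Phi=\sum_{\alpha\in\cB_v}s_{v,\alpha}y^\alpha.
\end{equation*}
Each $s_{v,\alpha}$ is a linear combination of the coefficients in (\ref{eq:Phi}), and the factors are polynomials in $z$ of degree at most $c_1d_i$ in the $i$-th block. Let $\mathbf G=\prod_iG_i^{c_1d_i}$, where $G_i$ is the function $G(\xi)$ on the $i$-th factor. By (\ref{eq:M}) we have $\mathbf G\,s_{v,\alpha}\in\cM(\delta')$. So by Lemma \ref{lem:dimension}(ii), the equation $s_{v,\alpha}=0$ imposes at most $c_2\dim\cM(\delta)$ linear conditions on $\Phi$.

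For $\alpha\in\cB_v$ let $W_v(\alpha)=\sum_iw_v(\alpha_i)/d_i$, and let $\overline W_v$ be the mean of $W_v$ on $\cB_v$. Lemma \ref{lem:groebner}(i) gives
\begin{equation}
\label{eq:mean}
\sum_{v\in S}\overline W_v\ge m\,\mumin(V).
\end{equation}
We call $\alpha\in\cB_v$ light if $W_v(\alpha)<\overline W_v-\delta m$, and heavy otherwise. Under the uniform distribution, $W_v$ is a sum of $m$ independent variables with values in $[0,w_0]$. By Chebyshev's inequality the proportion of light elements is at most $w_0^2/(\delta^2m)$. We require $s_{v,\alpha}=0$ for all $v\in S$ and all light $\alpha\in\cB_v$. By (\ref{eq:choosem}), the solutions $\Phi$ form a space of dimension at least $\frac12\#\cB_0\cdot\dim\cM(\delta)$.

We now define the sets of monomials. Let $\Gamma_0$ consist of all $\pi y^\alpha$ with $\pi\in\Pi(4K+\delta)$ and $\alpha\in\cB_0$. For $v\in S$ let $\Gamma_v$ consist of all $\pi\zeta y^\alpha$, where $\pi\in\Pi(4K+\delta)$, where $\zeta$ is a monomial in $z$ of degree at most $c_1d_i$ in the $i$-th block, and where $\alpha\in\cB_v$ is heavy. By (\ref{eq:M}), our solutions lie in the space $\cV$ of Proposition \ref{prop:vojta}. Multiplication by $\mathbf G$ shows that
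\begin{equation*}
\dim\spn{\Gamma_v}\le\#\cB_0\cdot\dim\spn{\Pi(4K+\delta')}
\end{equation*}
for all $v$. By Lemma \ref{lem:dimension}(i) this is at most a fixed multiple of $\dim\cV$. So Proposition \ref{prop:vojta} applies.

It remains to estimate our monomials at $\mathbf u$, which we do using (\ref{eq:scale}). After taking logarithms and summing over all places, the factors $\pi$ contribute at most $(4K+\delta)m\beta\Delta+o(\Delta)$. The factors $\zeta$ occur only for $v\in S$, and they contribute at most $o(\Delta)$ by Proposition \ref{prop:faltings}. For every place $v$ we have
\begin{equation*}
\log|y^\alpha(\mathbf u)|_v\le\sum_{i=1}^md_i\log\max_j\big(|y_{j,n_i}|_v\exp(w_{vj}H_{n_i})\big)-\sum_{i=1}^mw_v(\alpha_i)H_{n_i}.
\end{equation*}
The last sum vanishes for $v\notin S$. For $v\in S$ and heavy $\alpha$ it is at least $(\overline W_v-\delta m)\Delta$. By (\ref{eq:mean}), the factors $y^\alpha$ thus contribute at most
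\begin{equation*}
\big([h_w(y)]-\mumin(V)+\delta\,\#S\big)m\Delta+o(\Delta).
\end{equation*}
We compare the total with Proposition \ref{prop:vojta}. The terms that involve $K$ cancel, and we are left with
\begin{equation*}
\mumin(V)\le[h_w(y)]+\delta(\beta+\#S).
\end{equation*}
Since $\delta>0$ was arbitrary, the proof is complete.
\end{proof}

\section{Approximation on Symmetric Powers}
\label{sec:curves}

We return to the curve $C$. Let $e\ge1$ and $X=C^{(e)}$. Let $A$ be the Jacobian of $C$ and let $\operatorname{cl}:X\to A$ send $E$ to the class of $E-eP_1$. For $P_j\in C(k)$ let $Z_j\subset X$ be the divisor of all $E$ that contain $P_j$.

We use the following classical facts; see Chapters IV and VII of \cite{ACGH}. The $Z_j$ are ample and algebraically equivalent to one another. As $\operatorname{cl}$ is an Albanese map, $\mathcal O(Z_j-Z_1)$ is the pull-back of an element of $\operatorname{Pic}^0(A)$. Since $C(k)\ne\emptyset$, a non-empty fiber of $\operatorname{cl}$ over a point with values in any field is a projective space over that field. On this fiber $\mathcal O(Z_j)$ restricts to $\mathcal O(1)$.

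The pull-back of $Z_j$ to $C^e$ is $\sum_i\operatorname{pr}_i^*P_j$. So if $P\notin D$ has degree $e$ over $k$, then
\begin{equation}
\label{eq:transfer}
e\,m_S(D,P)=\sum_{j=1}^q\sum_{v\in S}\lambda_{Z_j,v}(E_P)+O(1)\quad\text{and}\quad e\,h(P)=h_{Z_1}(E_P)+O(1).
\end{equation}
We choose the height $h_{Z_1}$ to be at least $1$.

\begin{proposition}
\label{prop:divisors}
Let $\epsilon>0$. For all $E\in X(k)$ whose support avoids $D$ we have
\begin{equation*}
\sum_{j=1}^q\sum_{v\in S}\lambda_{Z_j,v}(E)\le\big(N(E)+\epsilon\big)h_{Z_1}(E)+O(1).
\end{equation*}
\end{proposition}
\begin{proof}
Suppose not. Then there is a sequence $E=(E_n)$ such that the left-hand side is at least $(N(E_n)+\epsilon)H_n+n$, where $H_n=h_{Z_1}(E_n)$. The left-hand side is $O(H_n)$, so $H_n\to\infty$. We use these $H_n$ in Section \ref{sec:small}. For almost all $n$ the integer $N(E_n)$ has the same value $N$.

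We may enlarge $k$, and replace $S$ by the places above it, so that $C(k)\ssm D$ has $2e+1$ points. Some $e+1$ of them lie outside the support of $E_n$ for almost all $n$. We call these $P_{q+1},\ldots,P_p$. They are auxiliary points and do not count as targets. As $p>e$, the divisors $Z_1,\ldots,Z_p$ have no common point.

For $v\in S$ and $j\le p$ we put $w'_{vj}=[\lambda_{Z_j,v}(E)]\ge0$. Then
\begin{equation}
\label{eq:wprime}
\min_{j\le p} w'_{vj}=0,\qquad\sum_{v\in S}w'_{vj}\le[h_{Z_j}(E)]=1,\qquad\text{and}\qquad\sum_{j\le q}\sum_{v\in S}w'_{vj}\ge N+\epsilon.
\end{equation}
Let $c=N+\epsilon/2$. We choose rational numbers $0\le w_{vj}\le w'_{vj}$, with $w_{vj}=0$ for $j>q$, whose sum $w$ exceeds $c$. Since $Z_1$ is ample, $\beta_0=[h(\operatorname{cl}E)]$ is finite. We fix an integer $s\ge1$ with
\begin{equation}
\label{eq:chooses}
1+\beta_0/s^2<w/c.
\end{equation}
The group $A(k)/sA(k)$ is finite. So $\operatorname{cl}E=sx+x_0$ with $x\in A(\khat)$ and $x_0\in A(k)$. Then $[h(x)]=\beta_0/s^2$, and the results of Section \ref{sec:moving} apply to $x$.

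Next we construct the vector $y$. The pair $(E,x)$ is a $\khat$-point of
\begin{equation*}
X'=\{(E',x')\in X\times A;\ \operatorname{cl}E'=sx'+x_0\}.
\end{equation*}
On $X'$ the bundle $\mathcal O(Z_j-Z_1)$ is the pull-back of some $L_j\in\operatorname{Pic}^0(A)$ under the second projection. The bundle $L\otimes L_j^{-1}$ is very ample, because over $\kbar$ it is a translate of $L$. So it has a section $t_j$ over $k$ with $t_j(x)\ne0$. The product $\sigma_j$ of $t_j$ and the canonical section of $\mathcal O(Z_j)$ is a section of $\mathcal O(Z_1)\boxtimes L$ on $X'$. We set
\begin{equation*}
y_j=(\sigma_j/\sigma_1)(E,x)\in\khat^\times\quad\text{for $1\le j\le p$.}
\end{equation*}
As all $\sigma_j$ are sections of this one bundle, the projective height of $y$ satisfies
\begin{equation*}
[h(y)]\le[h_{Z_1}(E)]+[h(x)]=1+\beta_0/s^2.
\end{equation*}

A local height for the divisor of $t_j$ is $\log\max_{t'}|t'/t_j|_v$, where $t'$ runs over a basis of the sections of $L\otimes L_j^{-1}$. By Proposition \ref{prop:faltings} its value at $x$ is negligible compared with $H_n$. Therefore,
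\begin{equation}
\label{eq:sizey}
[\log|y_j|_v]=w'_{v1}-w'_{vj}\quad\text{for all $v\in S$.}
\end{equation}
Recall that $0\le w_{vj}\le w'_{vj}$ and $\min_jw'_{vj}=0$. So twisting does not change the limit of the local term at any $v\in S$, and $[h_w(y)]=[h(y)]$. Let $V$ be the $F(x)$-span of the $y_j$. Proposition \ref{prop:slope} yields
\begin{equation}
\label{eq:upper}
\mumin(V)\le1+\beta_0/s^2.
\end{equation}

We now verify the hypotheses of Lemma \ref{lem:nochka}. The fiber of $X'$ above $x\in A(F(x))$ is a projective space over $F(x)$. The $\sigma_j$ restrict to linear forms on it, and the zeros of $\sigma_j$ are the divisors that contain $P_j$. Let $I\subset\{1,\ldots,q\}$ be thin. Then the $\sigma_j$ with $j\in I$ do not span the space of all linear forms, for otherwise the corresponding $y_j$ would span $V$. So they have a common zero, which is a point of $X(F(x))\subset X(\khat)$. For almost all $n$ its $n$-th term is a member of $|E_n|$ that contains every $P_j$ with $j\in I$. By the definition of $N(E_n)$, a union of two thin sets has at most $N\le c$ elements. This is hypothesis (i).

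Let $v\in S$ and choose $i$ with $w'_{vi}=0$. By (\ref{eq:sizey}) we have $[\log|y_j|_v]<[\log|y_i|_v]$ whenever $w_{vj}>0$. By Proposition \ref{prop:faltings}, the element $y_i$ is not an $F(x)$-linear combination of these $y_j$. This is hypothesis (ii). Hypothesis (iii) follows from (\ref{eq:wprime}).

Lemma \ref{lem:nochka} now gives $\mumin(V)\ge w/c$. This contradicts (\ref{eq:chooses}) and (\ref{eq:upper}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first claim follows from (\ref{eq:transfer}) and Proposition \ref{prop:divisors}, applied with $e=1,\ldots,d$.

Let $E',E''\in|E_P|$ and let $I',I''$ be the sets of targets in their supports. No target lies on $E_P$. So if $I'\neq\emptyset$, then a function with divisor $E'-E_P$ is non-constant, has degree at most $d$, and vanishes on $I'$. Hence $\#I'\le N_d(D)$, and likewise $\#I''\le N_d(D)$. A function with divisor $E'-E''$ shows in the same way that the symmetric difference of $I'$ and $I''$ has at most $N_d(D)$ elements. The three cardinalities add up to $2\,\#(I'\cup I'')$. Therefore $N(E_P)\le\frac32N_d(D)$, and the upper bound for $\kappa_d(D)$ follows.

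For the lower bound we may assume that $N_d(D)>0$. Let $\varphi$ realize this number. We enlarge $k$ so that $\varphi$ is defined over $k$, and we take $S$ so that it contains the infinite places and the group of $S$-units is infinite. If $\varphi(P)$ is an $S$-unit of $k$, then $[k(P):k]\le d$. For each zero or pole $P_j$ of $\varphi$, the places outside $S$ contribute only $O(1)$ to the height of $P$ attached to $P_j$. So $m_S(D,P)\ge(N_d(D)-o(1))h(P)$ as $h(P)\to\infty$ along these points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We abbreviate $M=M_d(C)$ and $q'=\min\{q,M\}$. Each condition that we impose on $(P_1,\ldots,P_q)$ below holds on a dense open set. The first one is that the $P_j$ are distinct.

Suppose $M>0$ and take $e\le d$ with $\dim\cF_e=M$. The preimage of $\cF_e$ in $C^{2e}$ has a component of dimension $M$. Some projection of this component to $q'$ of the factors is dominant. So $N_d(D)\ge q'$ for general targets. This is trivially true if $M=0$.

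Since $N_d(D)\le\kappa_d(D)\le q$, it remains to prove $\kappa_d(D)\le M$ if $q>M$. Consider the tuples in $C^{M+1}$ whose entries all lie on $E'+E''$ for some $(E',E'')$ in the closure of one of $\cF_1,\ldots,\cF_d$. They form a closed set of dimension at most $M$. We require that no $M+1$ of the targets form such a tuple.

Let $P\notin D$ have degree $e\le d$ over $k$. If $|E_P|=\{E_P\}$, then $N(E_P)=0$. Otherwise the base locus of $|E_P|$ is a Galois-stable proper subset of the conjugates of $P$, so it is empty. The pairs with disjoint supports are then dense in $|E_P|\times|E_P|$, and they lie in $\cF_e$. Hence $N(E_P)\le M$. This argument is valid over every finite extension of $k$. So Theorem \ref{thm:main} gives $\kappa_d(D)\le M$.

Finally, let $d>g$. The space of morphisms $C\to\IP^1$ has tangent space $H^0(C,\varphi^*\mathcal O(2))$ at $\varphi$, and a pair in $\cF_e$ determines $\varphi$ exactly up to a scalar. By the theorems of Riemann--Roch and Clifford we get
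\begin{equation*}
\dim\cF_e\le\max\{2e-g,e\}\le2d-g\quad\text{for all $e\le d$.}
\end{equation*}
On the other hand, the linear system of a general divisor class of degree $d$ is free of base points and has dimension $d-g$. So $\dim\cF_d\ge g+2(d-g)=2d-g$.
\end{proof}

\appendix
\section{The Complete Quadrilateral}

We consider the four lines in $\IP^2$ on which one of $X_1$, $X_2$, $X_3$, and $X_1+X_2+X_3$ vanishes, and we call them the sides. They meet in the six points of
\begin{equation*}
D=\{(1:0:0),\,(0:1:0),\,(0:0:1),\,(1:-1:0),\,(1:0:-1),\,(0:1:-1)\}.
\end{equation*}
Each side contains three of these points, and every other line contains at most two. Any two of the three points off one side lie on another side. The exponent $9/2$ already appears in Levin's study \cite{Levin14} of cubic points on $\IP^1$.

The products of three of the four linear forms generate the ideal sheaf of $D$. Let $d\ge5$. By Bertini's Theorem there is a smooth plane curve $C$ of degree $d$ over $\IQ$ that contains $D$ and is transversal to the sides at the points of $D$.

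\begin{lemma}
\label{lem:four}
We have $N_d(D)=4$.
\end{lemma}
\begin{proof}
We first recall why a non-constant function $\varphi$ on $C$ of degree at most $d$ is a quotient of two linear forms. A general fiber $E$ of $\varphi$ consists of at most $d\le2(d-3)+1$ distinct points. By the Riemann--Roch Theorem they fail to impose independent conditions on the curves of degree $d-3$. So $d-1$ of them are collinear \cite[Proposition 1]{EGH}. Thus $E=H-Q$ or $E=H-Q+Q'$, where $H$ is a line section and $Q,Q'$ are points of $C$. The system $|(d-4)H|$ has no base points, so $Q'$ is a base point of $|H+Q'|$. If $Q'\ne Q$, then it is also a base point of $|H-Q+Q'|$, which is impossible for a fiber of $\varphi$. Hence $E$ is $H$ or $H-Q$. The claim follows because $|H|$ is cut out by lines.

So the zeros and poles of $\varphi$ lie on two lines. Suppose that they include five points of $D$. Then one of the lines contains three of them and is a side. The other line contains two points off this side, so it is a side too. The union of two sides contains exactly five points of $D$, one of which is their intersection. By transversality, $\varphi$ has neither a zero nor a pole there. This contradiction gives $N_d(D)\le4$. The function $X_1/X_2$ shows that equality holds.
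\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
By Lemma \ref{lem:four} we need only bound $\kappa_d(D)$ from below. We take $k=\IQ$ and $S=\{\infty,2,3,5\}$. For large $T$ let $u_1,u_2,u_3\in[T,5T]$ be powers of $2,3,5$, respectively. We put
\begin{equation*}
t=(t_1,t_2,t_3)=(u_2u_3,\,u_1u_3,\,u_1u_2).
\end{equation*}
This vector is primitive, and $h(t)=2\log T+O(1)$. Let $E_t\in C^{(d)}(\IQ)$ be the divisor cut out by $t_1X_1+t_2X_2+t_3X_3=0$.

On the plane of line sections, the six divisors $Z_j$ are given by the linear forms $t_i$ and $t_i-t_{i'}$. None of these vanishes at our point. If $z$ is the value of the form that defines $Z_j$, and $z'$ is the part of $|z|$ prime to $30$, then
\begin{equation*}
\sum_{v\in S}\lambda_{Z_j,v}(E_t)=h(t)-\log z'+O(1).
\end{equation*}
We have $z'=1$ for the three coordinates. For the three differences, such as $t_1-t_2=u_3(u_2-u_1)$, we have $z'\le5T$. Therefore,
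\begin{equation*}
\sum_{j=1}^6\sum_{v\in S}\lambda_{Z_j,v}(E_t)\ge9\log T-O(1)=\tfrac92\,h_{Z_1}(E_t)-O(1).
\end{equation*}
Every point of $E_t$ lies outside $D$ and has degree at most $d$ over $\IQ$. Let $\kappa>\kappa_d(D)$. We sum the inequality that defines $\kappa_d(D)$ over the $d$ points of $E_t$, counted with multiplicity. This bounds the left-hand side above by $\kappa\,h_{Z_1}(E_t)+O(1)$. Letting $T\to\infty$ gives $\kappa\ge9/2$.
\end{proof}

\end{document}
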